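\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{cla}{Claim}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\newcommand{\fp}{\mathfrak p}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}

\title{The Jossen--Perucca counterexample from a single linear relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational point of an abelian variety over a number field can lie outside a given subgroup of the Mordell--Weil group, and yet lie in it modulo every prime of good reduction. Jossen and Perucca gave an example on the cube of an elliptic curve. We give a shorter proof of their result, based on the linear dependence of three vectors in a plane.
\end{abstract}

\maketitle

Consider a point $P$ and a subgroup $X$ of the Mordell--Weil group of an abelian variety over a number field. Does membership of $P$ in $X$ modulo almost every prime force $P\in X$? This is Gajda's problem of detecting linear dependence, posed in 2002 and surveyed in \cite{Pe}. The answer is yes for geometrically simple varieties \cite{Jo}. In general it is no, as was shown by Jossen and Perucca \cite{JP} and independently by Banaszak and Kraso\'n \cite{BK}. Here we keep the example of \cite{JP} and simplify its proof.

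\medskip
Take an elliptic curve $E$ over a number field $k$, with three $\IZ$-linearly independent points $P_1,P_2,P_3\in E(k)$. Such points exist for instance on the curve $y^2+y=x^3-7x+6$, which has rank $3$ over $\IQ$ \cite{BGZ}. Complex multiplication is excluded in \cite{JP}, but we may allow it. Regard $P=(P_1,P_2,P_3)^{\mathsf T}\in E^3(k)$ as a column, and put
$$X=\{MP \mid M\in\Mat(3,\IZ),\ \tr M=0\}.$$
If $mP=MP$ with $m\in\IZ$ and $\tr M=0$, then independence gives $M=mI$, and taking traces gives $m=0$. Thus the subgroup $X$ contains neither $P$ nor any other non-zero multiple of $P$.

\begin{cla}[Jossen--Perucca]
For every prime $\fp$ of $k$ at which $E$ has good reduction, $(P\bmod\fp)$ lies in $(X\bmod\fp)$.
\end{cla}

Let a bar denote reduction modulo such a prime, and let $\kappa$ be the residue field. Reduction is a group homomorphism, so it suffices to show that some integer matrix of trace zero fixes $\bar P$.

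\medskip
In the next paragraph we find a row $a=(a_1,a_2,a_3)$ of integers with $\gcd(a_1,a_2,a_3)=1$ and $a\bar P=O$. Given this row, B\'ezout's identity provides an integer column $b$ with $ab=3$. Then $M=I-ba$ satisfies
$$\tr M=3-ab=0 \qquad\text{and}\qquad M\bar P=\bar P-b(a\bar P)=\bar P.$$

\medskip
To find $a$, recall that the group of points of an elliptic curve over a finite field is generated by two elements \cite[Theorem~4.1]{Wa}. Choose generators $Q,R$ of $\bar E(\kappa)$ and write $\bar P_i=x_iQ+y_iR$ with $x_i,y_i\in\IZ$. The three vectors $(x_i,y_i)$ of $\IQ^2$ satisfy a non-trivial linear relation
$$a_1(x_1,y_1)+a_2(x_2,y_2)+a_3(x_3,y_3)=(0,0).$$
Rescale it so that the $a_i$ are integers with greatest common divisor $1$. Then $a\bar P=(\sum a_ix_i)Q+(\sum a_iy_i)R=O$, and the Claim is proved. \qed

\medskip
The idea of subtracting a matrix of relations from $I$, and adjusting the trace by B\'ezout's identity, comes from \cite{JP}. That proof uses three relations, the $i$-th having the least possible positive coefficient of $\bar P_i$. Its main step shows by contradiction, through a study of the $\ell$-torsion, that no prime $\ell$ divides all three minima. Above, one relation suffices and that step disappears: the relation is found in $\IQ^2$, where a common factor can simply be cancelled. The cancellation argument is standard linear algebra, and only its use to shorten the proof is offered as new. As I recall, relations with coprime coefficients among reduced points also occur in work of S.~Bara\'nczuk on a Hasse principle for linear dependence.

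\medskip
Both proofs start from the same textbook information about the curve. Indeed, \cite{JP} quotes that $\bar E(\kappa)[\ell]$ is generated by two elements for every prime $\ell$, and a finite abelian group has this property exactly when it is itself generated by two elements.

\end{document}
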